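# Proper-path and proper-trail connection numbers of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to colour the edges of a graph with $k$ colours so that any two vertices are joined by a route on which consecutive edges have different colours. Bang-Jensen, Bellitto and Yeo solved this problem in polynomial time when the routes are walks, and asked for its complexity when they are paths or trails. We complete the answer for every fixed $k$. For paths, the problem is NP-complete for every $k\ge 3$, where only the case $k=2$ was known. For trails, it is NP-complete for $k=2$, the only intractable value. We also answer their question on partial colourings: extending one so that it connects a graph by walks is NP-complete for every $k\ge2$.

## 1 Introduction

A walk in an edge-coloured graph is *properly coloured* (PC) if no two consecutive edges of it have the same colour. The *proper connection number* $\mathrm{pc}(G)$, introduced by Borozan et al. [2], is the least number of colours with which every pair of vertices of $G$ can be joined by a PC path. Allowing trails gives the *proper-trail connection number* $\mathrm{pt}(G)$, and allowing walks gives the *proper-walk connection number* $\mathrm{pw}(G)$. Thus $\mathrm{pw}(G)\le \mathrm{pt}(G)\le \mathrm{pc}(G)$.

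Walks are well understood. After the work of Melville and Goddard [8], Bang-Jensen, Bellitto and Yeo [1] characterised $\mathrm{pw}(G)$ for all graphs and showed how to compute it in polynomial time. They left open the complexity of the other two parameters, as well as that of extending a partial colouring.

For trails and paths, Goddard and Melville [5] related both parameters to the number of bridges at a vertex. They characterised the graphs with $\mathrm{pt}(G)=k$ for each $k\ge4$, and showed that $\mathrm{pc}(G)$ can be approximated within an additive error of 2. Huang and Li [6] later proved that deciding whether $\mathrm{pc}(G)=2$ is NP-complete. A directed version had been shown to be hard by Ducoffe, Marinescu-Ghemeci and Popa [3].

Two cases remained. The first is that of two colours and trails, which lies between the polynomial problem of [1] and the hard problem of [6]. The second is that of three or more colours and paths, where one could hope for a criterion in terms of bridges, as for trails. We prove that both cases are NP-complete. The problems we study are the following, for fixed $k$.

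> **Connecting $k$-edge-colouring by walks (trails, paths)**
> **Input:** A connected graph $G$.
> **Question:** Is there a $k$-colouring of the edges of $G$ in which every two vertices are joined by a PC walk (trail, path)?

Both reductions rest on one observation. If too many vertices of a path carry pendant edges, then no connecting colouring lets a route run through that path. Forcing colours with pendant edges, and joining the gadgets through a large clique, are ideas used in [6]. The use of an odd cycle to change the colour with which a walk leaves a vertex is central to [1] and [8].

### Terminology and definitions

Graphs are finite, simple and connected. A *$k$-colouring* is any map from the edges to $\{1,\dots,k\}$. A *trail* repeats no edge and a *path* repeats no vertex. A colouring *connects $G$ by walks* (*trails*, *paths*) if every two vertices are joined by a PC walk (trail, path). A *leaf of $v$* is a neighbour of $v$ of degree one, and the edge joining them is *pendant*.

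All our decision problems are in NP. A certificate consists of the colouring and one route for each pair, and a shortest PC walk uses each edge at most once in each direction. We therefore only prove hardness.

## 2 The cases $k\ge 3$

### 2.1 Trails

The following criterion is essentially due to Goddard and Melville [5]. We include a proof so that the classification is self-contained.

**Proposition 1.** *Let $k\ge3$. Then $\mathrm{pt}(G)\le k$ if and only if every vertex that is incident only with bridges has degree at most $k$.*

*Proof.* If $v$ is incident only with bridges, a trail between two of its neighbours consists of the two edges joining them to $v$. The condition is therefore necessary.

For the converse, consider a 2-edge-connected component with more than one vertex, and a minimally 2-edge-connected spanning subgraph $H$ of it. No cycle of $H$ has a chord, since a chord could be deleted. Every subgraph of $H$ thus has a vertex of degree at most 2, and $H$ has a proper vertex colouring $\chi$ with three colours.

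Orient $H$ strongly, which is possible by Robbins' theorem [9]. Give each arc the colour of its tail, so that directed trails are PC. For each vertex $v$, choose an in-neighbour $v^-$ and a colour $t(v)$ different from $\chi(v)$ and $\chi(v^-)$. Give colour $t(v)$ to all bridges of $G$ at $v$.

For any $u,v\in V(H)$, possibly equal, a directed path from $u$ to $v^-$ followed by the arc $v^-v$ is a PC trail. Its first colour is not $t(u)$ and its last colour is not $t(v)$.

Now treat the 2-edge-connected components in order of depth in the tree formed by the bridges. In each one, rename the colours so that they agree on the bridge to its parent. If the component is a single vertex, give its bridges distinct colours. The trails above, together with the bridges, then connect $G$. ∎

### 2.2 Heavy vertices and corridors

Fix $k\ge3$. A vertex is **heavy** if it has exactly $k-1$ leaves and exactly two other neighbours.

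Suppose that a $k$-colouring connects $G$ by paths. The pendant edges at any vertex then have distinct colours. We call a heavy vertex **open** if its two non-pendant edges have different colours, and **closed** otherwise. No PC path uses both non-pendant edges of a closed vertex.

At an open vertex, some pendant edge has the same colour as one of the two non-pendant edges. We fix such a pendant edge and call its leaf the **pointer** of the vertex. The pointer is *directed* along the other non-pendant edge. Any PC path from the pointer to the rest of the graph must take that edge.

A path $P$ is a **corridor** if every PC path between leaves of two inner heavy vertices of $P$ uses, at the inner vertices of $P$, only pendant edges and edges of $P$.

**Lemma 2.** *The pointers of two open inner heavy vertices of a corridor have opposite directions. In particular, at most two inner heavy vertices of a corridor are open.*

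*Proof.* Suppose that $g$ precedes $g'$ on the corridor and that both pointers are directed forwards. A PC path from the pointer of $g$ to the pointer of $g'$ leaves $g$ forwards and stays on the corridor. It therefore reaches $g'$ by the edge behind $g'$. This edge has the same colour as the pendant edge that must be used next, a contradiction. ∎

### 2.3 Paths

**Theorem 3.** *For every fixed $k\ge3$, it is NP-complete to decide whether $\mathrm{pc}(G)\le k$.*

We reduce from satisfiability of formulas in which each clause has two or three literals and each variable occurs twice positively and once negatively. This restriction is NP-complete by a standard argument (see [10]). Start from a 3-SAT formula in which each variable occurs at least twice. Give each occurrence of a variable its own new variable, and tie these together by a cycle of implications. Then negate the new variables that occur twice negatively.

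Given such a formula, we build $G$ as follows.

- For each variable there is a **spine**, which is a path
$$z,\ g_0,\ s_1,\ g_1,\ s_2,\ g_2,\ s_3,\ g_3,\ z'.$$
Each $g_i$ receives $k-1$ leaves and is thus heavy. The vertices $s_1$ and $s_3$ stand for the positive occurrences of the variable, and $s_2$ for the negative one.
- For each clause with $j$ literals there is a **hub** $h$, with $k-j+1$ leaves and three further private neighbours.
- For each occurrence of a variable in a clause there is a **link**, which is a path $h,a,b,s_i$ from the hub to the corresponding spine vertex. The new vertices $a$ and $b$ each receive $k-1$ leaves.
- The ends $z,z'$ of all spines and the three further neighbours of all hubs form the **core**. We make the core a clique.

Each core vertex has exactly one neighbour outside the core. By the vertices *in* a link we mean $a$, $b$ and their leaves. Theorem 3 follows from the next two lemmas.

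**Lemma 4.** *If $\mathrm{pc}(G)\le k$, then the formula is satisfiable.*

*Proof.* Fix a $k$-colouring that connects $G$ by paths. Call a link open if both its heavy vertices are open, and closed otherwise. A PC path with neither end in a closed link avoids all closed links. Every path considered below is of this kind.

*Every clause has a closed link.* A link is a corridor. By Lemma 2, an open link contains a pointer directed towards its hub $h$. Every PC path from this pointer to a vertex outside the link passes through the edge $ah$.

Consider these pointers, one for each open link at $h$, together with the leaves of $h$. A PC path between two of them uses the two corresponding edges at $h$ consecutively. These edges therefore have distinct colours. Since $h$ has $k-j+1$ leaves, at most $j-1$ of its $j$ links are open.

*If the link at $s_2$ is closed, then the links at $s_1$ and $s_3$ are open.* By symmetry, it suffices to derive a contradiction when the links at $s_1$ and $s_2$ are both closed. In that case $z,g_0,s_1,g_1,s_2,g_2,s_3$ is a corridor.

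First, one of $g_0$ and $g_1$ is closed. Otherwise Lemma 2 shows that $g_2$ is closed and that the pointer of $g_0$ or of $g_1$ is directed towards $g_2$. This pointer has no PC path to the core, since it cannot pass $g_2$.

Consequently, no PC path runs through this corridor. Moreover, if $m$ is a leaf of $g_2$, then every PC path from $m$ to the core, to a leaf of $g_3$, or to a leaf in an open link at $s_3$ begins with $m,g_2,s_3$.

There are two other branches at $s_3$: its link $s_3,b,a,h$, and the path $s_3,g_3,z'$. Call a branch open if all its heavy vertices are open. Since $m$ is joined to the core, at least one branch is open.

- Suppose that both branches are open. A PC path between leaves of $a$, $b$ or $g_3$ cannot use the edge $s_3g_2$, because it would have to run through the first corridor. Hence $h,a,b,s_3,g_3,z'$ is a corridor. It has three open inner heavy vertices, contrary to Lemma 2.
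- Suppose that exactly one branch is open. This branch has a pointer $\ell$ directed away from $s_3$. For the link, this follows from Lemma 2. For $g_3$, it holds because a pointer directed towards $s_3$ could not reach the core. A PC path from $m$ to $\ell$ begins with $m,g_2,s_3$ and cannot pass through the other branch. It thus follows the open branch and reaches the neighbour of $\ell$ from the side of $s_3$. It cannot then end in $\ell$, a contradiction.

Finally, set a variable to false exactly when the link at its vertex $s_2$ is closed. By the second claim, every closed link corresponds to a true literal. By the first claim, every clause is satisfied. ∎

**Lemma 5.** *If the formula is satisfiable, then $\mathrm{pc}(G)\le k$.*

*Proof.* Fix a satisfying assignment. Call the links of true literals closed and the other links open. A hub with $j$ links has at most $j-1\le 2$ open links. On each spine, either only the link at $s_2$ is open, or only the links at $s_1$ and $s_3$ are open.

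*The colouring.* We first colour all edges except the pendant edges at heavy vertices.

- Each spine alternates between colours 1 and 2. The edge $bs_i$ of each link has colour 3.
- In a closed link, $ha$ and $ab$ both have colour 1.
- At each hub $h$, the edges $ha$ of the open links have distinct colours in $\{1,2\}$. In each of these links, $ab$ has the other colour of $\{1,2\}$.
- The pendant edges at $h$ have distinct colours that do not occur on the edges $ha$ of open links. There are enough such colours.
- The three edges from a hub to the core have colours 1, 2 and 3.
- An edge inside the core has a colour different from those of the two edges that leave the core at its ends.

Let $K$ be obtained from $G$ by deleting all leaves and all vertices in closed links, contracting the core to a vertex $r$, and replacing the three edges from each hub $h$ to $r$ by a single edge $hr$. The **branch vertices** of $K$ are $r$, the hubs, and the vertices $s_i$ whose link is open. They divide $K$ into paths with distinct ends, which we call **threads**. A thread is an edge $hr$, an open link, or a piece of a spine.

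A thread contains at most two heavy vertices. If it contains two, they are its first and last inner vertices. We choose an **exit** edge at each heavy vertex. On a thread, it is an edge joining the heavy vertex to an end of the thread. In a closed link, it is $ah$ for $a$ and $bs_i$ for $b$. The $k-1$ pendant edges at a heavy vertex receive the $k-1$ colours other than that of its exit.

We use two properties of $K$.

**(i)** Every path of $K$ gives a PC path of $G$, and this remains true if the path is extended at a hub by a pendant edge. To replace an edge $hr$, choose one of the three edges from $h$ to the core whose colour differs from that of the other edge used at $h$. To pass through $r$, insert an edge of the core. All other consecutive edges already have different colours.

**(ii)** If we delete at most two threads, none of the form $hr$, but keep their ends, then all branch vertices remain in one component. Indeed, the hubs stay adjacent to $r$. A spine with one branch vertex other than $r$ has three threads from that vertex to $r$ or to hubs. A spine with two such vertices has a thread between them, and two more threads from each of them to $r$ or to hubs.

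*Joining the pairs.* We give each vertex $u$ outside the core a **position** in $K$. It is $u$ itself if $u\in K$, the neighbour of $u$ if $u$ is a leaf of a vertex of $K$, and $s_i$ if $u$ is in a closed link attached to $s_i$.

There is a PC path from $u$ to its position. Suppose that the position is an inner vertex of a thread. If $u$ is a leaf of a heavy vertex of that thread, the path extends through the exit to an end of the thread. In every other case, it extends along the thread to whichever end we choose.

By (i) and (ii), every vertex outside the core has a PC path to some first core vertex. One more edge extends this path to any other core vertex. Two core vertices are adjacent. It remains to join two vertices $u,v$ outside the core.

- Suppose that their positions are not inner vertices of the same thread. Extend their paths to branch vertices as above. By (ii), these branch vertices are joined by a path that avoids the at most two threads used. By (i), the union gives a PC path.
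- Suppose that their positions are different inner vertices of one thread. By the choice of the exits, we can extend their paths away from each other to the two ends of the thread. We conclude as before.
- Suppose that they have the same position, and that it is heavy. They are then joined by a PC path of length at most 2.
- Suppose that they have the same position $s_i$, whose link $h,a,b,s_i$ is closed. They are joined by a PC path within the link and $s_i$, except possibly when one of them is $a$ or a leaf of $a$ and the other is a leaf of $b$. In this last case, go from $a$ to $h$, then to the core by the edge of colour 2, and then to the end $z$ of the spine. Follow the spine to $s_i$, and finish with $b$ and its leaf. This path is PC. ∎

## 3 Connecting 2-edge-colourings

Throughout this section there are only two colours.

### 3.1 Wires

An **even wire** from $u$ to $v$ is a path $u,p_1,p_2,p_3,v$ in which each $p_i$ has one leaf $\ell_i$ and no other neighbour. An **odd wire** is obtained by subdividing the edge $up_1$ once. An inner vertex of a wire is open if its two edges on the wire have different colours, and closed otherwise. If $p_i$ is open, a PC trail from $\ell_i$ can leave $p_i$ in only one direction. We say that $\ell_i$ is directed that way.

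**Lemma 6.** *Suppose that a 2-colouring connects $G$ by trails, and consider a wire from $u$ to $v$. Then $p_2$ is closed and all other inner vertices are open. Moreover, $\ell_1$ is directed towards $u$ and $\ell_3$ towards $v$. In particular, no PC trail runs through the wire, and the two end edges have the same colour if and only if the wire is even.*

*Proof.* Suppose first that $p_1,p_2,p_3$ are all open. Two of their leaves then have the same direction. A PC trail from the rear leaf reaches the neighbour of the front leaf by the edge behind it, so it cannot use the pendant edge next. If it goes on, it has used both wire edges at this vertex and cannot return. Hence some $p_i$ is closed.

Suppose that $p_1$ is closed. The leaves $\ell_2$ and $\ell_3$ can then leave the wire only at $v$, and they must do so to reach $v$. Thus $p_3$ is open and $\ell_3$ is directed towards $v$. A PC trail from $\ell_3$ to $\ell_2$ begins with $\ell_3,p_3,v$. It cannot use the edge $vp_3$ again and cannot pass $p_1$, a contradiction. The same argument shows that $p_3$ is not closed.

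Hence $p_2$ is closed. To reach $u$, the leaf $\ell_1$ must be directed towards $u$, and the subdividing vertex, if there is one, must be open. Likewise, $\ell_3$ is directed towards $v$. ∎

### 3.2 Trails

**Theorem 7.** *It is NP-complete to decide whether $\mathrm{pt}(G)\le2$.*

*Proof.* We reduce from the following problem, which is NP-complete [7]. Given a family of triples, can its elements be 2-coloured so that no triple is monochromatic? By repeating triples, we may assume that every element lies in at least three of them.

The graph $G$ has a vertex $r$ that lies on two triangles, which are otherwise disjoint from each other and from the rest of the graph. It also has one **hub** for each element and one for each triple. A **port** is a path of length 2 from a hub to $r$ through a new vertex. Each element hub has two ports and each triple hub has three.

For each triple, list its elements as $x,y,z$. Add two odd wires from the hub of $x$ to the hub of the triple. Add one even wire from the hub of each of $y$ and $z$ to the hub of the triple. Thus four wires end at each triple hub, and at least three end at each element hub.

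Given a colouring, let $n_\alpha(w)$ be the number of wires whose end edge at the hub $w$ has colour $\alpha$. We consider the following condition.

> $(*)$ For every hub $w$ and every colour $\alpha$, at least $\min\{n_\alpha(w),2\}$ ports leave $w$ with the colour other than $\alpha$.

*From a connecting colouring to a solution.* Suppose that a 2-colouring connects $G$ by trails. We first prove $(*)$.

By Lemma 6, each wire at $w$ has a leaf directed towards $w$, and no PC trail runs through a wire. If the wire arrives at $w$ with colour $\alpha$, a PC trail from this leaf to $r$ must leave $w$ by a port of the other colour.

Now take two such leaves whose wires both arrive with colour $\alpha$. A PC trail between them begins by following one wire to $w$, and ends by following the other wire from $w$. In between, it contains a non-empty closed trail at $w$. The first and last edges of this closed trail are distinct, belong to ports, and do not have colour $\alpha$. This proves $(*)$.

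At an element hub, the presence of both colours among its three or more wires would require three ports. All its wires therefore have the same colour there, and we give this colour to the element.

At a triple hub, two wires of each colour would require four ports. By Lemma 6, the four wires of the triple $x,y,z$ arrive with the colours $\bar x,\bar x,y,z$, where a bar denotes the other colour. If the triple were monochromatic, there would be two wires of each colour. Hence no triple is monochromatic.

*From a solution to a connecting colouring.* Suppose that the elements are 2-coloured with no monochromatic triple. Colour each wire as in Lemma 6, so that its end edge at the element hub has the colour of the element. Give the pendant edges at $p_1$ and $p_3$ the common colour of $p_1p_2$ and $p_2p_3$. Give the pendant edge at $p_2$ the other colour.

At each triple hub, the four colours $\bar x,\bar x,y,z$ are all equal or split three to one. We can therefore colour the ports properly and so that $(*)$ holds. Finally, give both edges at $r$ colour 1 in one triangle and colour 2 in the other. The third edge of each triangle receives the opposite colour.

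Divide the inner vertices and leaves of each wire into three parts: the middle part $\{p_2,\ell_2\}$ and the two sides. Each part induces a PC path. From a side there is a PC path along the wire to the nearer hub. From the middle part there is one to either hub.

Let $u$ and $v$ be two vertices that are not in the same part. We choose edge-disjoint PC paths starting at them, as follows.

- From a vertex in a wire, go to a hub. If $u$ and $v$ are in the same wire, send them away from each other.
- From a hub or from $r$, take the path of length zero.
- From any other vertex, take its edge to $r$.

If both paths end at the same hub and their union is PC, we are done. Otherwise, extend each path that ends at a hub through a port to $r$. By $(*)$ this can be done properly. If the two paths end at the same hub, they arrive there with the same colour, and $(*)$ provides two different ports.

If one of $u,v$ is the middle vertex of a port used by the other, we are done. Otherwise we have two edge-disjoint PC paths ending at $r$. Their union is a PC trail unless their last edges have the same colour. In that case, insert between them the triangle whose edges at $r$ have the other colour. Neither path uses this triangle. ∎

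### 3.3 Paths in bridgeless graphs

The graphs in the reduction of Huang and Li [6] have many pendant edges. For two colours and paths, these can be avoided.

**Proposition 8.** *Deciding whether $\mathrm{pc}(G)\le2$ is NP-hard, under Turing reductions, for bridgeless graphs.*

*Proof.* By [6], the problem is NP-complete for general graphs. For each 2-edge-connected component $Q$ of a graph $G$, let $Q^+$ consist of $Q$ and the bridges incident with it, which are pendant edges of $Q^+$.

We have $\mathrm{pc}(G)\le2$ if and only if $\mathrm{pc}(Q^+)\le2$ for every $Q$. Indeed, a path between two vertices of $Q^+$ stays in $Q^+$. Conversely, connecting colourings of the graphs $Q^+$ can be made to agree on the bridges by exchanging colours, and their PC paths then combine.

Now replace each of these pendant edges $p\ell$, where $p\in Q$, by a triangle $p,a,b$. The resulting graph is bridgeless. A connecting colouring of $Q^+$ gives one of the new graph: let $pa$ and $pb$ take the colour of $p\ell$, and let $ab$ take the other colour.

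Conversely, in any 2-colouring of the triangle, one of $a,b$ can reach $p$ by a PC path with only one last colour. This is clear if $pa$ and $pb$ have the same colour. Otherwise we may assume that $ab$ has the colour of $pa$, and then $b$ reaches $p$ only by the edge $bp$. Letting this vertex play the role of $\ell$ gives a connecting colouring of $Q^+$. ∎

## 4 Extending a partial colouring

Although $\mathrm{pw}(G)$ is easy to compute [1], the problem becomes hard once some colours are prescribed.

**Theorem 9.** *For every fixed $k\ge2$, it is NP-complete to decide whether a partial $k$-colouring extends to a $k$-colouring that connects the graph by walks. This holds even if the uncoloured edges form a star.*

*Proof.* We reduce from satisfiability of formulas in which each clause has only positive or only negative literals [4].

Take a vertex $r$ with two triangles, coloured as in the proof of Theorem 7. For each variable $x$, add a vertex $u_x$ and an uncoloured edge $u_xr$. For each colour $\alpha\in\{3,\dots,k\}$, attach a leaf to $u_x$ by an edge of colour $\alpha$. For each clause, add a vertex adjacent to the vertices $u_x$ of its variables. These edges have colour 1 if the clause is positive and colour 2 if it is negative.

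Let $w$ be a clause vertex or a leaf. All edges at $w$ have one colour $\alpha$, so no PC walk passes through $w$. It follows that $w$ has a PC walk to $r$ if and only if, for some neighbour $u_x$ of $w$, the edge $u_xr$ does not have colour $\alpha$.

Hence all vertices have PC walks to $r$ if and only if the edges $u_xr$ have colours in $\{1,2\}$ and reading colour 2 as true satisfies the formula. When this holds, any two PC walks to $r$ combine into a PC walk, after inserting one of the triangles if their last colours are equal. ∎

## 5 Conclusion

One colour suffices exactly for complete graphs. For the other values of $k$, we have the following classification.

**Theorem 10.** *For fixed $k\ge2$, the complexity of deciding whether a graph has a connecting $k$-edge-colouring is as follows.*

| Routes | $k=2$ | $k\ge3$ |
|---|---|---|
| walks | polynomial [1] | polynomial [1, 8] |
| trails | **NP-complete** (Theorem 7) | polynomial ([5], Proposition 1) |
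| paths | NP-complete [6] | **NP-complete** (Theorem 3) |

The new results here are hardness results, and they give no new algorithm for paths. Two questions remain open.

The first concerns approximation. Theorem 3 shows that the additive error of 2 in [5] cannot be reduced to 0 unless P = NP, even when the proper connection number is large. We do not know whether an error of 1 can be achieved in polynomial time.

The second concerns 2-connected graphs. The graphs of Proposition 8 have no bridges, but they have many cut vertices. We do not know the complexity of deciding whether $\mathrm{pc}(G)=2$ when $G$ is 2-connected.
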